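\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{con}[equation]{Construction}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\D}{\mathscr{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cube}[1]{\square^{#1}}
\newcommand{\cof}{\mathsf{cof}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\conv}{\mathrm{conv}(\cube{n})}
\newcommand{\DER}{\mathcal{D}\mathit{ER}_{\mathrm{St},\mathrm{ex}}}
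\newcommand{\toiso}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}

\title{Stable cubical duality via supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beckert and Groth proved that a chunk of the $n$-cube and its mirror image have
equivalent representation theories in every stable derivator, compatibly with
inclusions of chunks, and that these theories satisfy a global Serre duality.
We give a short proof. One descending induction shows that a cube is a right
Kan extension from a subposet exactly when its iterated cofiber is supported on
the mirror image of that subposet. No theory of cocartesian $n$-cubes or of
total cofibers is needed, and the argument applies to all convex subposets.
\end{abstract}

\maketitle

\tableofcontents

\section{Motivation via projectives, injectives, and simples}
\label{sec:motiv}

The rotation of distinguished triangles is the most basic symmetry of stable
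homotopy theory. Over a field $\Bbbk$ it acts on the indecomposable
representations of the poset $[1]=(0<1)$ by
\[
(0\to\Bbbk)\;\longmapsto\;(\Bbbk\toiso\Bbbk)\;\longmapsto\;(\Bbbk\to 0)
\;\longmapsto\;(0\to\Sigma\Bbbk).
\]
Let $T$ be the operation that rotates a representation of the cube
$\cube{n}=[1]^n$ once in each coordinate. The projective, injective, and simple
representations $P_a$, $I_a$, and $E_a$ at a vertex $a$ are external tensor
products of those for $[1]$. Writing $a^\vee$ for the opposite vertex, we find
that, up to suspensions, $T$ acts by
\[
P_a\;\longmapsto\;I_a\;\longmapsto\;E_{a^\vee}\;\longmapsto\;P_a.
\]
This cycle appears in Yanagawa's work on squarefree modules \cite[\S3]{Yan04}.

Now let $a$ range over a subposet $A$. Complexes built from the $P_a$ are left
Kan extensions from $A$, those built from the $I_a$ are right Kan extensions
from $A$, and those built from the $E_{a^\vee}$ are supported on the mirror
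image of $A$. So $T$ should convert the property of being a Kan extension into
a condition on supports. We will prove this directly for arbitrary stable
derivators. The calculation over a field serves only as a guide.

\section{Introduction}
\label{sec:intro}

We view $\cube{n}$ as the power set of $\{1,\ldots,n\}$, so that $a^\vee$ is
the complement of $a$. The \emph{mirror image} of a subposet $A$ is
$A^\vee=\{a^\vee\mid a\in A\}\cong A\op$. For $0\leq k\leq l\leq n$, the
\emph{chunk} $\cube{n}_{k\leq l}$ consists of the sets $a$ with
$k\leq|a|\leq l$. Its mirror image is $\cube{n}_{n-l\leq n-k}$.

The main result of Beckert and Groth \cite[\S\S10--12]{BG18} has two parts.
First, every chunk $A$ is \emph{strongly stably equivalent} to its mirror
image. This means that there are equivalences $\D^A\simeq\D^{A^\vee}$ for all
stable derivators $\D$, pseudo-natural with respect to exact morphisms
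\cite[Def.~5.1]{GS18}. Second, let $L$, $R$, and $Z$ be the pseudo-functors
$A\mapsto\D^A$ given on inclusions of chunks by left Kan extension, right Kan
extension, and extension by zero, and let $Z^\vee(A)=Z(A^\vee)$. Then there are
pseudo-natural equivalences
\[
L\xrightarrow{\;S\;}R\xrightarrow{\;\Phi\;}Z^\vee\xrightarrow{\;\Psi\;}L.
\]
The components of $\Phi$ and $\Psi$ are the strong stable equivalences, and $S$
is called \emph{global Serre duality}. In Theorem~\ref{thm:main} we prove both
parts, with the same formulas for $S$, $\Phi$, and $\Psi$, for all convex
subposets of $\cube{n}$.

The substance of the result lies in determining what $T$ does to Kan extended
cubes. In \cite{BG18} this takes four steps. Left Kan extensions from
$\cube{n}_{0\leq l}$ are characterized by their cocartesian subcubes, using
homotopy exact squares and the cubical results of \cite[\S8]{GS18}. Total
cofibers are constructed and identified with iterated cones by means of
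exceptional inverse images. These two facts are combined to compare left and
right Kan extensions. Finally, general chunks are treated by imposing two
conditions at once. See \cite[\S\S7--10]{BG18}.

We replace these four steps by one induction on the vertices
(Theorem~\ref{thm:support}). Its input consists of two short lemmas, both
deduced from the fact that the cofiber of a morphism $x\to y$ is a morphism
with source $y$. The idea is to test whether an adjunction unit $\eta$ is
invertible by examining $\eta$ itself at the vertices in $A$, and $T\eta$ at
the mirror images of the other vertices. The shape of $A$ plays no role. The
comparison of cartesian and cocartesian cubes comes out as a by-product
(Example~\ref{eg:sieve}).

Several ingredients are due to Beckert and Groth. These are the use of $T$, the
three classes of cubes that it permutes, and the formulas for $S$, $\Phi$, and
$\Psi$. The face identity \eqref{eq:face} and a form of one implication in
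Lemma~\ref{lem:face} occur in \cite[\S8]{BG18}, and the formal arguments for
Theorem~\ref{thm:main}(ii) and Corollary~\ref{cor:relations} follow
\cite[\S\S11--12]{BG18}. We prove all of this here and assume no result of that
paper. Its results on unstable derivators are neither used nor reproved. Our
contribution is the direct proof of Theorem~\ref{thm:support} and the resulting
extension to convex subposets.

There are related results in other settings. For bounded complexes of
finite-dimensional representations over a field, Theorem~\ref{thm:support}
follows from Yanagawa's formula for the multiplicities in minimal injective
resolutions \cite[\S3]{Yan04}. Curry \cite{Cur18} constructed a derived
equivalence between the face poset of a regular cell complex and its opposite.
Aoki \cite[Thm.~A]{Aok22} extended it to spectra and characterized the finite
posets for which this form of Verdier duality holds. These include the chunks
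$\cube{n}_{1\leq l}$. Aoki's proof also uses the familiar device of treating
one vertex at a time, there by means of recollements. For cubes in stable
$\infty$-categories, see \cite[\S1.2.4]{Lur17} and \cite[Appendix~A]{DJW19}.

The proof occupies \S\S\ref{sec:cof}--\ref{sec:convex}, and
\S\ref{sec:relations} contains some consequences. Here are our conventions and
the standard facts on which we rely.

\begin{itemize}
\item We use the language of derivators as in \cite{Gro13,GPS14}, and do not
assume that derivators are strong. We write $\D^A(K)=\D(A\times K)$. An object
or morphism \emph{in} $\D$ is one in $\D(K)$ for some parameter category $K$.
\item Subsets of posets are regarded as full subposets. A \textbf{sieve} is a
downward closed subset, and a \textbf{cosieve} is an upward closed one. A
subset $A$ is \textbf{convex} if $a\leq b\leq a'$ and $a,a'\in A$ imply
$b\in A$. A diagram $X$ is \textbf{supported on} $A$ if $X_b\cong0$ for all
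$b\notin A$.
\item A morphism $f$ in $\D^A$ is invertible if and only if all its components
$f_a=a^\ast f$ are. This is axiom (Der2).
\item If $\D$ is a stable derivator, so are $\D^A$ and $\D\op$. Every functor
$u\colon A\to B$ induces adjoint morphisms of derivators
$u_!\dashv u^\ast\dashv u_\ast$. In particular, Kan extensions commute with
restriction in the parameters \cite[Thm.~1.25, \S2, \S4]{Gro13}.
\item If $u\colon A\to B$ is fully faithful, so are $u_!$ and $u_\ast$
\cite[Prop.~1.20]{Gro13}. If moreover $\D$ is pointed and $A$ is a sieve, the
essential image of $u_\ast$ consists of the diagrams supported on $A$. The same
holds for $u_!$ if $A$ is a cosieve \cite[Prop.~1.23]{Gro13}.
\item In a stable derivator the suspension $\Sigma$ is an equivalence, and the
cofiber morphism recalled below satisfies $\cof^3\cong\Sigma$
\cite[\S5, Lem.~5.13]{GPS14}.
\item A morphism of stable derivators is \textbf{exact} if it preserves zero
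objects and bicartesian squares. Left and right adjoints are exact. The
resulting $2$-category is $\DER$. As in any $2$-category, a pseudo-natural
transformation whose components are equivalences has a pseudo-natural inverse.
\end{itemize}

From now on, $\D$ is a stable derivator and $n\geq0$.

\section{Iterated cofibers}
\label{sec:cof}

In this section we define $T$ and prove the two lemmas needed for the
induction. We start in dimension one.

\begin{con}\label{con:cof}
Let $\sC\subseteq\D^{\cube{2}}$ be spanned by the bicartesian squares of the
form
\[
\xymatrix@-.5pc{
x\ar[r]\ar[d]&y\ar[d]\\
0\ar[r]&z.
}
\]
Restriction to the top edge is an equivalence $t\colon\sC\to\D^{[1]}$. Its
inverse is extension by zero to a span, followed by left Kan extension. Dually,
restriction to the right edge is an equivalence $r\colon\sC\to\D^{[1]}$. The
\textbf{cofiber} and \textbf{fiber} morphisms are the mutually inverse
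equivalences $\cof=rt^{-1}$ and $\fib=tr^{-1}$. Exact morphisms preserve $\sC$
and commute with restrictions, so $\cof$ is pseudo-natural with respect to
them.

The two edges meet in $y$, which gives
\begin{equation}\label{eq:basic}
0^\ast\cof\cong1^\ast.
\end{equation}
Composing \eqref{eq:basic} with $\fib$ yields $1^\ast\fib\cong0^\ast$, and
passing to left adjoints in \eqref{eq:basic} yields $\fib\,0_!\cong1_!$. Since
$\{1\}$ is a cosieve in $[1]$, it follows that
\begin{equation}\label{eq:zero}
\varepsilon^\ast\,\fib\,\varepsilon_!\;\cong\;0^\ast1_!\;\cong\;0
\qquad\text{for }\varepsilon\in\{0,1\}.
\end{equation}
\end{con}

\begin{con}\label{con:T}
Let $\cof_j$ and $\fib_j$ be the cofiber and fiber morphisms in the $j$-th
coordinate of $\cube{n}$, with the other coordinates as parameters. They
commute with restrictions in those other coordinates. We set
\[
T=T_n=\cof_n\circ\cdots\circ\cof_1\colon\D^{\cube{n}}\toiso\D^{\cube{n}}.
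\]
This equivalence is pseudo-natural with respect to exact morphisms. Since
equivalences are exact, the pseudo-naturality of $\cof$ also shows that the
factors of $T$ commute up to isomorphism. In particular, $T^3\cong\Sigma^n$.
\end{con}

\begin{lem}\label{lem:face}
For a morphism $f$ in $\D^{\cube{n}}$ and a vertex $b$, the following are
equivalent.
\begin{enumerate}
\item $f_c$ is invertible for all $c\supseteq b$.
\item $(Tf)_{c^\vee}$ is invertible for all $c\supseteq b$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=n-|b|$, and let $e_\varepsilon\colon\cube{m}\to\cube{n}$ be the face on
which all coordinates in $b$ equal $\varepsilon$. By (Der2), condition (i) says
that $e_1^\ast f$ is invertible, and (ii) says that $e_0^\ast Tf$ is
invertible. Applying \eqref{eq:basic} in each coordinate in $b$ gives
\begin{equation}\label{eq:face}
e_0^\ast T_n\cong T_m e_1^\ast,
\end{equation}
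and $T_m$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:zero}
Let $i\colon A\to\cube{n}$ be the inclusion of a subposet and let $b\notin A$.
Then $(b^\vee)^\ast\,T\,i_\ast\cong0$.
\end{lem}
\begin{proof}
It suffices to show that the left adjoint $i^\ast T^{-1}(b^\vee)_!$ is zero,
that is, that $a^\ast T^{-1}(b^\vee)_!\cong0$ for all $a\in A$. Since
$a\neq b$, the vertices $a$ and $b^\vee$ agree in some coordinate $j$. Both
therefore factor through a face $e\colon\cube{n-1}\to\cube{n}$ obtained by
fixing that coordinate. Now \eqref{eq:zero} gives
\[
e^\ast\,T_n^{-1}\,e_!\;\cong\;T_{n-1}^{-1}\,e^\ast\,\fib_j\,e_!\;\cong\;0.
\qedhere
\]
\end{proof}

\section{Kan extensions and supports}
\label{sec:support}

We now show that $T$ cyclically permutes three classes of cubes, as suggested
by \S\ref{sec:motiv}. The subposets in this section are arbitrary.

\begin{notn}
For a subposet $A$ with inclusion $i_A\colon A\to\cube{n}$, let
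\[
\sL_A,\ \sR_A,\ \sZ_A\ \subseteq\ \D^{\cube{n}}
\]
be, in this order, the essential image of $(i_A)_!$, the essential image of
$(i_A)_\ast$, and the full subprederivator of cubes supported on $A$.
\end{notn}

\begin{thm}\label{thm:support}
Let $A\subseteq\cube{n}$ and $X\in\D^{\cube{n}}$. Then $X\in\sR_A$ if and only
if $TX\in\sZ_{A^\vee}$.
\end{thm}
\begin{proof}
If $X\in\sR_A$, then $TX\in\sZ_{A^\vee}$ by Lemma~\ref{lem:zero}. Conversely,
let $TX\in\sZ_{A^\vee}$, write $i=i_A$, and consider the unit
$\eta\colon X\to i_\ast i^\ast X$.
\begin{itemize}
\item If $b\in A$, then $\eta_b$ is invertible, because $i_\ast$ is fully
faithful.
\item If $b\notin A$, then $(T\eta)_{b^\vee}$ is invertible, because its source
is zero by assumption and its target is zero by Lemma~\ref{lem:zero}.
\end{itemize}
Call $b$ \emph{good} if $\eta_b$ and $(T\eta)_{b^\vee}$ are both invertible.
Suppose that every $c\supsetneq b$ is good. By the two cases above, one of the
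conditions of Lemma~\ref{lem:face} holds for $\eta$ and $b$. Hence both hold,
and $b$ is good. By descending induction every vertex is good. Thus $\eta$ is
invertible and $X\in\sR_A$.
\end{proof}

\begin{cor}\label{cor:cycle}
For every $A\subseteq\cube{n}$, the morphism $T$ restricts to equivalences
\[
\sL_A\toiso\sR_A\toiso\sZ_{A^\vee}\toiso\sL_A.
\]
\end{cor}
\begin{proof}
The middle equivalence is Theorem~\ref{thm:support}. For the last one, apply
that theorem to $\D\op$ and $A^\vee$, and identify $(\cube{n})\op$ with
$\cube{n}$ by taking complements. This exchanges right with left Kan extensions
and $\cof$ with $\fib$. The theorem then says that $X\in\sL_A$ if and only if
$T^{-1}X\in\sZ_{A^\vee}$.

Finally, $\Sigma$ is an equivalence and is computed pointwise, so it preserves
and reflects supports. Taking essential images, we obtain
\[
T\sL_A=T^2\sZ_{A^\vee}=T^{-1}\Sigma^n\sZ_{A^\vee}=T^{-1}\sZ_{A^\vee}=\sR_A.
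\qedhere
\]
\end{proof}

\begin{eg}\label{eg:sieve}
If $A$ is a sieve, then $A^\vee$ is a cosieve, so $\sZ_{A^\vee}=\sL_{A^\vee}$.
Applying $T$ gives $\sL_A=\sR_{A^\vee}$. For $A=\cube{n}_{0\leq l}$, this is
the agreement of $l$-cotruncated and $(n-l)$-truncated cubes from
\cite[\S9]{BG18}. The case $l=n-1$ says that cocartesian and cartesian
$n$-cubes coincide.
\end{eg}

\section{Convex subposets of $n$-cubes}
\label{sec:convex}

In this section we read off the main theorem from Corollary~\ref{cor:cycle}.
Convexity is needed only to identify $\sZ_A$ with $\D^A$. We write $\conv$ for
the poset of convex subsets of $\cube{n}$. It contains all chunks and is closed
under mirror images.

\begin{con}\label{con:zero}
An inclusion $i\colon A\to B$ in $\conv$ factors as
\[
A\xrightarrow{\;s\;}U\xrightarrow{\;u\;}B,\qquad
U=\{b\in B\mid b\supseteq a\text{ for some }a\in A\}.
\]
Here $U$ is a cosieve in $B$, and $A$ is a sieve in $U$ by convexity. Hence the
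\textbf{extension by zero} $i_\circ=u_!s_\ast\colon\D^A\to\D^B$ is an
equivalence onto the diagrams supported on $A$, with inverse $i^\ast$.

We define pseudo-functors $L,R,Z\colon\conv\to\DER$ by $A\mapsto\D^A$ and
\[
L(i)=i_!,\qquad R(i)=i_\ast,\qquad Z(i)=i_\circ.
\]
The constraints of $L$ and $R$ are those of adjoints to restrictions. The
constraints of $Z$ are the unique isomorphisms compatible with the
isomorphisms $i^\ast i_\circ\cong\id$. They exist and are coherent because
restriction to $A$ is fully faithful on diagrams supported on $A$. We put
$Z^\vee=Z\circ(-)^\vee$.
\end{con}

\begin{defn}
For $A\in\conv$ we set
\begin{align*}
S_A&=i_A^\ast\,T\,(i_A)_!\colon\D^A\to\D^A,\\
\Phi_A&=i_{A^\vee}^\ast\,T\,(i_A)_\ast\colon\D^A\to\D^{A^\vee},\\
\Psi_A&=i_A^\ast\,T\,(i_{A^\vee})_\circ\colon\D^{A^\vee}\to\D^A.
\end{align*}
For $A=\cube{n}_{k\leq l}$, these are the morphisms $S_{k,l}$, $\Phi_{k,l}$,
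and $\Psi_{k,l}$ of \cite[\S11]{BG18}.
\end{defn}

\begin{thm}\label{thm:main}
Let $\D$ be a stable derivator and $n\geq0$.
\begin{enumerate}
\item For every convex $A\subseteq\cube{n}$, the morphisms $S_A$, $\Phi_A$, and
$\Psi_A$ are equivalences, pseudo-natural with respect to exact morphisms of
stable derivators. In particular, $A$ is strongly stably equivalent to
$A^\vee$, and $\cube{n}_{k\leq l}$ is strongly stably equivalent to
$\cube{n}_{n-l\leq n-k}$.
\item As $A$ varies, they form pseudo-natural equivalences
\[
S\colon L\toiso R,\qquad\Phi\colon R\toiso Z^\vee,\qquad
\Psi\colon Z^\vee\toiso L
\]
of pseudo-functors $\conv\to\DER$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the diagram
\[
\xymatrix@C=3pc{
\sL_A\ar[r]^-T\ar[d]_-{i_A^\ast}&
\sR_A\ar[r]^-T\ar[d]_-{i_A^\ast}&
\sZ_{A^\vee}\ar[r]^-T\ar[d]^-{i_{A^\vee}^\ast}&
\sL_A\ar[d]^-{i_A^\ast}\\
\D^A\ar[r]_-{S_A}&\D^A\ar[r]_-{\Phi_A}&\D^{A^\vee}\ar[r]_-{\Psi_A}&\D^A.
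}
\]
The top row consists of equivalences by Corollary~\ref{cor:cycle}. The vertical
morphisms are equivalences, with inverses $(i_A)_!$, $(i_A)_\ast$,
$(i_{A^\vee})_\circ$, and $(i_A)_!$. By definition, the bottom row is the top
row transported along them, so it too consists of equivalences. It remains to
check both kinds of pseudo-naturality for the top row and the verticals.

(i) An exact morphism preserves $\sZ_{A^\vee}$ and commutes with $T$. Hence it
also preserves $\sR_A=T^{-1}\sZ_{A^\vee}$ and $\sL_A=T\sZ_{A^\vee}$. The terms
of the top row are therefore sub-$2$-functors of $\D\mapsto\D^{\cube{n}}$, and
$T$ and the restriction morphisms remain pseudo-natural on them.

(ii) The terms of the top row are strict functors of $A$, with inclusions as
transition morphisms. The top row is strictly natural in $A$, since all its
arrows are restrictions of the single morphism $T$. For $F\in\{L,R,Z\}$, the
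inverses of the verticals have the form $F(A\subseteq\cube{n})$, with $A^\vee$
in place of $A$ when $F=Z$. They are made pseudo-natural by the constraints
\[
F(B\subseteq\cube{n})\circ F(A\subseteq B)\cong F(A\subseteq\cube{n}).
\]
Indeed, the required coherence conditions are the associativity and unit axioms
for the pseudo-functor $F$.
\end{proof}

\section{Relations between the equivalences}
\label{sec:relations}

The proof of the main theorem is complete. In this last section we derive the
accompanying formulas of \cite[\S\S11--12]{BG18}, again for convex subposets.
The first shows that our two equivalences $\D^A\toiso\D^{A^\vee}$ agree.

\begin{cor}\label{cor:relations}
For $A\in\conv$ there are natural isomorphisms
\[
\Psi_{A^\vee}\cong\Phi_A,\qquad\Phi_AS_A\Psi_A\cong\Sigma^n,\qquad
\Phi_AS_A\cong S_{A^\vee}\Phi_A.
\]
\end{cor}
\begin{proof}
Factor $i_A=us$ as in Construction~\ref{con:zero}. The transformation
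$u_!\cong u_!u^\ast u_\ast\to u_\ast$ induces a transformation
$\theta\colon(i_A)_\circ\to(i_A)_\ast$ which is invertible on $U$. By
Lemma~\ref{lem:face}, $T\theta$ is invertible on $A^\vee$. This gives the first
isomorphism. The second is $T^3\cong\Sigma^n$. These two, applied to $A$ and to
$A^\vee$, give
\[
\Phi_AS_A\cong\Sigma^n\Phi_{A^\vee}^{-1}\cong\Phi_{A^\vee}^{-1}\Sigma^n
\cong S_{A^\vee}\Phi_A.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:applications}
Let $i\colon A\to B$ be an inclusion in $\conv$.
\begin{enumerate}
\item There is a natural isomorphism $\colim_A\cong\lim_A\circ\,S_A$.
\item The morphism $i^\ast$ belongs to an infinite chain of adjunctions, given
by
\[
S_A^m\,i^\ast S_B^{-m}\;\dashv\;S_B^m\,i_\ast S_A^{-m}\;\dashv\;
S_A^{m+1}\,i^\ast S_B^{-m-1},\qquad m\in\mathbb{Z}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
Colimits and limits over $\cube{n}$ are the evaluations at the terminal vertex
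$\infty$ and the initial vertex $\emptyset$. By \eqref{eq:face} with
$b=\infty$, and since $T\sL_A=\sR_A$, we have
\[
\colim_A\cong\infty^\ast(i_A)_!\cong\emptyset^\ast T(i_A)_!
\cong\emptyset^\ast(i_A)_\ast S_A\cong\lim\nolimits_A\circ\,S_A.
\]
For (ii), conjugate the adjunctions $i_!\dashv i^\ast\dashv i_\ast$ by powers
of $S$, and use the isomorphism $i_\ast\cong S_B\,i_!\,S_A^{-1}$ from
Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{rmk}
Neither the statements about $S$ in Theorem~\ref{thm:main} nor
Corollary~\ref{cor:applications} use extension by zero from $A$. They therefore
hold, with the same proofs, for arbitrary subposets of $\cube{n}$. This covers
every finite poset $P$, since $p\mapsto\{q\mid q\leq p\}$ embeds $P$ in its
power set.
\end{rmk}

\begin{thebibliography}{DJW19}

\bibitem[Aok22]{Aok22}
K.~Aoki, \emph{Posets for which Verdier duality holds}, arXiv:2202.05312, 2022.

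\bibitem[BG18]{BG18}
F.~Beckert and M.~Groth, \emph{Abstract cubical homotopy theory},
arXiv:1803.06022, 2018.

\bibitem[Cur18]{Cur18}
J.~Curry, \emph{Dualities between cellular sheaves and cosheaves}, J. Pure
Appl. Algebra \textbf{222} (2018), 966--993.

\bibitem[DJW19]{DJW19}
T.~Dyckerhoff, G.~Jasso, and T.~Walde, \emph{Simplicial structures in higher
Auslander--Reiten theory}, Adv. Math. \textbf{355} (2019), 106762.

\bibitem[GPS14]{GPS14}
M.~Groth, K.~Ponto, and M.~Shulman, \emph{Mayer--Vietoris sequences in stable
derivators}, Homology Homotopy Appl. \textbf{16} (2014), 265--294.

\bibitem[Gro13]{Gro13}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr.
Geom. Topol. \textbf{13} (2013), 313--374.

\bibitem[G\v{S}18]{GS18}
M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory via stable
homotopy theory}, J. Reine Angew. Math. \textbf{743} (2018), 29--90.

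\bibitem[Lur17]{Lur17}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Yan04]{Yan04}
K.~Yanagawa, \emph{Derived category of squarefree modules and local cohomology
with monomial ideal support}, J. Math. Soc. Japan \textbf{56} (2004), 289--308.

\end{thebibliography}

\end{document}
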